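\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{Q.E.D.}
\addtocounter{section}{-1}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathfrak b}
\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\mathfrak h}
\newcommand{\uu}{\mathfrak u}
\newcommand{\p}{\mathfrak p}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

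\begin{document}
\title{Linear spaces of nilpotent elements and fibres of the polarized adjoint quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we count the parameters on which a linear space of nilpotent elements of a semisimple Lie algebra can depend. Let $\g$ be a complex semisimple Lie algebra of rank $r$ with $N$ positive roots. Let $G$ be its adjoint group and $\n$ the nilradical of a Borel subalgebra. Put
\[
\NN_k=\{(x_1,\ldots,x_k)\in\g^k\mid \text{every linear combination of the $x_i$ is nilpotent}\}.
\]
This is the common zero set of the polarizations of the basic invariants of $\g$, studied by Kraft and Wallach \cite{kw1,kw2} and by Losik, Michor and Popov \cite{lmp}. It contains the null cone $G\cdot\n^k$, which has dimension $(k+1)N$. Already for $\g=\sll_3$ and $k=2$ it is strictly larger.

The variety $\NN_1$ is the nilpotent cone \cite{kos}. For $k=2$ Kraft and Wallach conjectured that $\dim\NN_2=3N$, so that the polarizations form a regular sequence. Charbonnel and Moreau proved this by means of jet schemes and motivic integration \cite{cm}. For $k\ge3$ the equations outnumber the codimension, and there is no classification of nilpotent spaces to rely on (see \cite{mor} for matrices). Gerstenhaber's theorem \cite{ger} and its generalization \cite{dkk} bound the dimension of one nilpotent space, but not the dimension of a family of them. As far as we know, the dimension of $\NN_k$ for general $\g$ and $k\ge3$ had not been determined.

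Our main result (Theorem \ref{main}) determines it. We show that
\[
\dim\NN_k=(k+1)N\qquad\text{for all }\g\text{ and }k.
\]
For $k\ge 3$ the null cone is the only component of this dimension, and every other component is smaller by at least $k-2$. The theorem applies to every fibre of the polarized adjoint quotient, not only to the zero fibre. Its first two parts also apply to polynomial maps $\C^k\to\g$ of any degree. For $k=2$ we obtain a short proof of the dimension formula of \cite{cm}.

Let us explain the method. Suppose that a polynomial map $x:\C^k\to\g$ moves in a family $Z$ along which all invariants of $x(p)$ stay fixed. For a general $p$ the value $x(p)$ then moves in one adjoint orbit, and the Kirillov--Kostant form induces a 2-form $\Omega_p$ on $Z$. This form seems to have poles at the exceptional points $p$, where the orbit of $x(p)$ becomes smaller. We prove that there are no poles. Hence $\Omega_p$ is a polynomial in $p$ of the same degree as $x$, and tangent vectors to $Z$ that vanish to high order at a point are orthogonal. This halves the naive count of parameters. In the case of equality a Lagrangian subvariety of an orbit turns out to be a linear space, and \cite{dkk} identifies it.

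Two ideas here are borrowed. Computing with the symplectic form through a moving Borel subalgebra comes from Ginzburg's proof that the global nilpotent cone is Lagrangian \cite{gin}. The isotropy of lines through a point is known in contact geometry \cite{keb}. For $k=2$ the fibres we consider are level sets of the integrable systems on matrix polynomials \cite{bea}; the new case is $k\ge3$.

We give two applications. The first (Section \ref{s.nil}) concerns $\NN_k$. There we also show that the gap $k-2$ is exact for every simple $\g$ not of type $A_1$, $B_2$ or $G_2$. The second (Section \ref{s.det}) concerns matrix polynomials in several variables, determinantal representations of hypersurfaces, and the property L of Motzkin and Taussky \cite{mt}.

We do not classify the smaller components of $\NN_k$. We also leave open the exact gap in the zero fibre for $B_2$ and $G_2$, and the exact gap for maps of degree greater than one.

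\section{Polynomial maps and their characteristics}

All varieties are complex and reduced. Fix a Borel subalgebra $\bb=\h\oplus\n$ with group $B\subset G$. Let $\langle\,,\rangle$ be the Killing form, and let $\chi=(f_1,\ldots,f_r):\g\to\C^r$ be given by homogeneous generators of $\C[\g]^G$. Fix integers $k\ge2$ and $d\ge1$, and put
\[
E=\C^k,\qquad W=S^dE^*,\qquad D=\dim W=\binom{k+d-1}{d}.
\]
Elements of $W\otimes\g$ are homogeneous polynomial maps $E\to\g$ of degree $d$.

\begin{defi}
The \emph{characteristic} of $x\in W\otimes\g$ is the map $\chi\circ x$. A \emph{fibre} is the set of all $x$ with a given characteristic. For $Z\subset W\otimes\g$ put
\[
\mu(Z)=\tfrac12\max\{\dim G\cdot x(p)\mid x\in Z,\ p\in E\}\le N.
\]
The map $x$ is \emph{triangular} if all its values lie in one Borel subalgebra. The set of triangular maps is denoted by $\TT$.
\end{defi}

\begin{exa}
If $d=1$, then $D=k$ and $W\otimes\g=\g^k$. The coefficients of the characteristic are the polarizations of $f_1,\ldots,f_r$, and the fibre through $0$ is $\NN_k$.
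\end{exa}

For $h\in W\otimes\h$ put $\TT_h=G\cdot(h+W\otimes\n)$.

\begin{propo}\label{tri}
The set $\TT$ is closed. Its intersection with a fibre is a finite, possibly empty, union of sets $\TT_h$. Each $\TT_h$ is closed and irreducible of dimension $(D+1)N$.
\end{propo}

\begin{proof}
The sets $W\otimes\bb$ and $h+W\otimes\n$ are closed and $B$-stable, and $G/B$ is projective. So $\TT$ and $\TT_h$ are closed. All elements of $\TT_h$ have the characteristic of $h$. Two elements of $W\otimes\h$ with the same characteristic differ at each point by an element of the Weyl group. Since $E$ is irreducible, they differ by one such element. This gives the finiteness.

The set $\TT_h$ is the image of the irreducible variety $G\times_B(h+W\otimes\n)$, which has dimension $N+DN$. Fix $p\ne0$. The sum of $h(p)$ and all simple root vectors is regular \cite{kos}, so some $x\in h+W\otimes\n$ has $x(p)$ regular. A regular element lies in finitely many Borel subalgebras. Hence the preimage of $x$ is finite, and the dimension is as stated.
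\end{proof}

\section{Preliminaries on adjoint orbits and formulation of main results}

The tangent space to the orbit of $a\in\g$ is $[\g,a]$. It carries the Kirillov--Kostant symplectic form
\[
\omega_a([\eta,a],[\eta',a])=\langle a,[\eta,\eta']\rangle .
\]
We shall use the following published results.

\begin{itemize}
\item[(A)] Every fibre of $\chi$ has dimension $2N$ and consists of finitely many orbits \cite{kos}.
\item[(B)] For every orbit $O$ and every $h_0\in\h$, the set $O\cap(h_0+\n)$ is empty or Lagrangian in $O$ \cite[Theorem 3.3.7]{cg}. A subvariety of an isotropic subvariety is isotropic \cite[\S1.3]{cg}. So the pull-back of $\omega$ under any morphism from a smooth variety to $O\cap(h_0+\n)$ is zero.
\item[(C)] A linear subspace of $\g$ of dimension $N$ that consists of nilpotent elements is the nilradical of a Borel subalgebra \cite{dkk}.
\end{itemize}

\begin{theo}\label{main}
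Let $F\subset W\otimes\g$ be a fibre and $Z\subset F$ a closed irreducible subvariety.
\begin{enumerate}
\item[\rm 1)] We have $\dim Z\le(D+1)\mu(Z)$. In particular, $\dim F\le(D+1)N$.
\item[\rm 2)] If $k\ge3$ and $\dim Z=(D+1)N$, then $Z=\TT_h$ for some $h$.
\item[\rm 3)] If $d=1$, then $\dim(F\setminus\TT)\le(k+1)N-(k-2)$.
\end{enumerate}
\end{theo}

The proof occupies Section \ref{s.proof}. Together with Proposition \ref{tri} the theorem gives the following.

\begin{coro}\label{coro}
Let $k\ge3$. A fibre has dimension $(D+1)N$ if and only if it contains a triangular map. In that case its components of this dimension are the sets $\TT_h$ that it contains.
\end{coro}

\section{Proof of the main result}\label{s.proof}

Write $\mu=\mu(Z)$ and let $Z'$ be the smooth locus of $Z$. The set
\[
U=\{(x,p)\in Z'\times E\mid \dim G\cdot x(p)=2\mu\}
\]
is open and dense in $Z'\times E$. Over $U$ the spaces $[\g,x(p)]$ form a symplectic vector bundle of rank $2\mu$. We regard a tangent vector $v\in T_xZ$ as an element of $W\otimes\g$.

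\begin{lemm}\label{poly}
If $(x,p)\in U$ and $v\in T_xZ$, then $v(p)\in[\g,x(p)]$. Let $x\in Z'$ be such that $U$ meets $\{x\}\times E$, and let $v,v'\in T_xZ$. Then the function
\[
\Omega_p(v,v')=\omega_{x(p)}\bigl(v(p),v'(p)\bigr)
\]
extends to a homogeneous polynomial of degree $d$ in $p\in E$.
\end{lemm}

\begin{proof}
Fix $(x,p)\in U$. For $x'\in Z'$ near $x$, the element $x'(p)$ has the same invariants as $x(p)$, and its orbit has dimension $2\mu$. By (A) such elements form finitely many orbits. These have equal dimension, so each is open in their union. Hence $x'(p)$ stays in the orbit of $x(p)$, which proves the first claim.

Put $dp=dp_1\wedge\dots\wedge dp_k$. Then $\Omega\wedge dp$ is a well-defined regular $(k+2)$-form on $U$. We show that it is regular on $Z'\times E$.

The variety of triples $(x,p,\bb')$, where $\bb'$ is a Borel subalgebra containing $x(p)$, is projective and surjective over $Z'\times E$. Choose in it a closed irreducible subvariety that is generically finite over $Z'\times E$ and dominates it. Resolving its singularities, we obtain a smooth variety $Y$ and a proper, surjective, generically finite morphism $\pi:Y\to Z'\times E$. Locally on $Y$ there are regular maps $g$ to $G$ and $z$ to $\bb$ such that $x(p)=\Ad_gz$. Put $\theta=g^{-1}dg$.

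Consider the open dense subset of $\pi^{-1}(U)$ on which $\pi$ is \'etale, and a connected component of a slice $p=\mathrm{const}$ in it. On this component $z$ stays in one orbit $O$. Since $\chi(z)$ is constant there, $z$ also stays in one coset $h_0+\n$. Write $dz=[\eta,z]$. Then $d(x(p))=\Ad_g[\theta+\eta,z]$. If primes refer to a second tangent vector, the form $\pi^*\Omega$ takes the value
\[
\langle z,[\theta+\eta,\theta'+\eta']\rangle
=\omega_z(dz,dz')+\langle z,[\theta,\theta']\rangle
-\langle dz,\theta'\rangle+\langle dz',\theta\rangle .
\]
The first term on the right vanishes by (B). By the Maurer--Cartan equation the other three give $-d\langle z,\theta\rangle$. Therefore
\[
\pi^*(\Omega\wedge dp)=-d\langle z,\theta\rangle\wedge dp .
\]
The right-hand side is regular wherever $g$ and $z$ are defined. So $\pi^*(\Omega\wedge dp)$ is regular on all of $Y$.

Take a general point of any prime divisor of $Z'\times E$. In suitable analytic coordinates at a point above it, $\pi$ has the form $(u,y)\mapsto(u^e,y)$ with $e\ge1$. A form with a pole along the divisor keeps a pole after this substitution. Hence $\Omega\wedge dp$ has no polar divisor, and it is regular on the smooth variety $Z'\times E$.

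Thus $\Omega_p(v,v')$ is a polynomial in $p$. It is homogeneous of degree $d$, because $x,v,v'$ are, and $\omega_{ca}(c\xi,c\xi')=c\,\omega_a(\xi,\xi')$ for $c\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 1)]
Choose $(x,p_0)\in U$ with $p_0\ne0$, and put $T=T_xZ$. Restrict all maps to an affine hyperplane through $p_0$ that does not contain $0$. Use coordinates $t=(t_1,\ldots,t_{k-1})$ on it, centred at $p_0$. Then $W$ becomes the space of polynomials in $t$ of degree at most $d$. By Lemma \ref{poly}, $\Omega_t(v,v')$ is such a polynomial for $v,v'\in T$.

Order the monomials $t^a$ by increasing degree $|a|$. Within one degree order them lexicographically, with the power of $t_1$ first and the power of $t_{k-1}$ last. This order is compatible with multiplication. For $|a|\le d$, let $\La_a\subset\g$ be the space of coefficients of $t^a$ in those $v\in T$ that contain no earlier monomial. Then
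\[
\dim T=\sum_{|a|\le d}\dim\La_a .
\]

Put $V_t=[\g,x(t)]$. Near $t=0$ choose a frame $e_i(t)$ of this bundle, and write $v=\sum_i\varphi_i(t)e_i(t)$. The vectors $e_i(0)$ are independent. So if $v$ contains no monomial before $t^a$, neither does any $\varphi_i$. The coefficient of $t^a$ in $v$ is then $\sum_i\varphi_{i,a}e_i(0)$, where $\varphi_{i,a}$ is the coefficient of $t^a$ in $\varphi_i$. This shows that $\La_a\subset V_0$.

Now let $v$ and $v'$ represent $y\in\La_a$ and $y'\in\La_b$. By the same expansion, the coefficient of $t^{a+b}$ in $\Omega_t(v,v')$ is $\omega_{x(p_0)}(y,y')$. Since $\Omega_t(v,v')$ has degree at most $d$, we get
\begin{equation}\label{orth}
\La_a\perp\La_b\ \text{ in }V_0\qquad\text{whenever }|a|+|b|>d .
\end{equation}

Match each exponent $a$ such that $1\le|a|\le d/2$ with
\[
a^*=a+(d+1-2|a|,0,\ldots,0).
\]
We have $d/2<|a^*|=d+1-|a|\le d$, and the map $a\mapsto a^*$ is injective. By (\ref{orth}),
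\[
\dim\La_a+\dim\La_{a^*}\le\dim V_0=2\mu
\]
for each matched pair. An unmatched exponent $b\ne0$ has $|b|>d/2$. So $\La_b$ is isotropic by (\ref{orth}), and $\dim\La_b\le\mu$. Finally $\dim\La_0\le2\mu$. Adding up, we get $\dim T\le2\mu+(D-1)\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 2)]
Keep the notation above. Now $\mu=N$, and every inequality in the last count is an equality. As $k\ge3$, the exponent $(0,\ldots,0,d)$ is unmatched. Hence the corresponding space $\La=\La_{(0,\ldots,0,d)}$ has dimension $N$. The monomial $s=t_{k-1}^d$ is the last one, so $s\La\subset T$.

Let $W_1\subset W$ and $T_1\subset T$ consist of the elements vanishing at $t=0$. For $y\in\La$ and $v\in T_1$, the polynomial $\Omega_t(sy,v)$ vanishes to order at least $d+1$ at $0$. So it is identically zero. Thus, for general $t$, the space $\La$ lies in $V_t$ and is orthogonal there to $v(t)$.

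Taking $v\in s\La$, we see that $\La$ is Lagrangian in $V_t$. It follows that $v(t)\in\La$ for every $v\in T_1$. Since $\dim T_1\ge\dim T-2N=(D-1)N$, we conclude that
\begin{equation}\label{tang}
T_1=W_1\otimes\La,\qquad\dim\La=N .
\end{equation}

Keep $p_0$ fixed. Then (\ref{tang}) holds, with $\La=\La(x)$, at all points $x$ of a dense open subset $Z^\circ\subset Z'$. Shrinking $Z^\circ$, we may assume that the map $x\mapsto x(p_0)$ is smooth on it, as a map to the closure of its image. Fix $x\in Z^\circ$. Let $S$ be the component through $x$ of the fibre of this map in $Z^\circ$. Its tangent space at any point $x'$ is $W_1\otimes\La(x')$, and $\dim S=(D-1)N$.

For $a\ne0$ let $Y_a\subset\g$ be the closure of the set of coefficients of $t^a$ in $x'-x$, where $x'\in S$. It is irreducible and contains $0$. By (\ref{tang}) it has dimension $N$. Comparing dimensions, we see that
\[
\overline S=x+\sum_{a\ne0}t^aY_a .
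\]
By (\ref{tang}) again, evaluation at $t=(1,\ldots,1)$ has rank $N$ on $S$. So the closure $L$ of $\sum_{a\ne0}Y_a$ is irreducible of dimension $N$. It contains each $Y_a$, and therefore equals each $Y_a$.

There are $D-1\ge2$ summands, so $L+L\subset L$. For $y\in L$ we then have $y+L=L$ by dimension. Hence $L$ is a closed subgroup of the vector group $\g$, that is, a linear subspace.

We have shown that $x+W_1\otimes L\subset Z$. Consequently every invariant polynomial is constant on $x(t)+L$ for every $t\ne0$. Looking at the terms of highest degree, we see that $f_1,\ldots,f_r$ vanish on $L$. By (C), $L$ is the nilradical of a Borel subalgebra $\bb'$.

The invariant $\langle y,y\rangle$ is constant on $x(t)+L$ as well. This gives $\langle x(t),L\rangle=0$, so $x(t)\in L^\perp=\bb'$ for all $t$. Thus $Z^\circ\subset\TT$, and Proposition \ref{tri} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 3)]
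For $k=2$ this is part 1), so let $k\ge3$. Let $Z$ be an irreducible component of the closure of $F\setminus\TT$. It is $G$-stable, because $G$ is connected. If $\mu\le N-1$, part 1) gives $\dim Z\le(k+1)(N-1)$, which is enough. So assume that $\mu=N$.

For a subspace $E'\subset E$, let $Z|_{E'}$ be the closure of the image of $Z$ in $\Hom(E',\g)$. It lies in a fibre. Let $\rho_j$ be the maximum of $\dim Z|_{E'}$ over all $E'$ of dimension $j$. The rank of the restriction map $T_xZ\to\Hom(E',\g)$ is lower semicontinuous in $(x,E')$. So the maximum is attained on a dense open subset of the Grassmannian. Choose a basis of $E$ all of whose coordinate subspaces attain these maxima, and write $x=(x_1,\ldots,x_k)$ in it.

The number $\delta_j=\rho_j-\rho_{j-1}$ is the transcendence degree of the coordinates of $x_j$ over the field generated by those of $x_1,\ldots,x_{j-1}$. By the choice of basis, it is also the transcendence degree of the coordinates of $x_{j+1}$ over the same field. Hence $\delta_{j+1}\le\delta_j$. We have $\rho_1=2N$ by (A) and $G$-stability, and $\rho_2\le3N$ by part 1). So $\delta_2\le N$.

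Suppose that $\delta_3=N$. Then $\delta_2=N$ and $\rho_3=4N$. By part 2), $Z|_{E'}$ consists of triangular maps for a general three-dimensional $E'$. Triangularity is a closed condition, so the same holds for every such $E'$.

Take $x\in Z$ and $e\in E$ with $x(e)$ regular. Every vector of $E$ then lies in one of the finitely many subspaces $x^{-1}(\bb')$, where $\bb'$ is a Borel subalgebra containing $x(e)$. One of these subspaces must be $E$, so $x$ is triangular. Such $x$ are dense in $Z$, and hence $Z\subset\TT$. This contradicts the choice of $Z$.

Therefore $\delta_j\le N-1$ for all $j\ge3$, and $\dim Z=\rho_k\le3N+(k-2)(N-1)$.
\end{proof}

\section{First example: linear spaces of nilpotent elements}\label{s.nil}

\begin{theo}\label{nil}
Let $k\ge2$. Then $\dim\NN_k=(k+1)N$, so the polarizations of $f_1,\ldots,f_r$ generate an ideal of height $(k-1)N+kr$ in $\C[\g^k]$. If $k\ge3$, the null cone $G\cdot\n^k$ is an irreducible component of $\NN_k$, and every other component has dimension at most $(k+1)N-(k-2)$.
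\end{theo}

\begin{proof}
We have $\NN_k\cap\TT=\TT_0=G\cdot\n^k$. Apply Proposition \ref{tri} and Theorem \ref{main} with $d=1$.
\end{proof}

For $k=2$ the height $N+2r$ equals the number $\sum_i(\deg f_i+1)$ of polarizations. So they form a regular sequence, as was proved in \cite{cm}. For $k\le N$, dividing by $GL_k$ shows that the $k$-dimensional nilpotent subspaces of $\g$ form a variety of dimension $(k+1)N-k^2$.

\begin{propo}\label{sharp}
Let $\g$ be simple and not of type $A_1$, $B_2$ or $G_2$, and let $k\ge2$. Then
\[
\dim(\NN_k\setminus G\cdot\n^k)=(k+1)N-(k-2).
\]
\end{propo}

\begin{proof}
The upper bound is part 3) of Theorem \ref{main}. For the lower bound, take $A=E_{12}+E_{23}$ and $A'=E_{21}-E_{32}$ in $\sll_3$. Every matrix $sA+tA'$ has characteristic polynomial $\la^3$. The commutator $[A,A']=\mathrm{diag}(1,-2,1)$ is not nilpotent, so the pair is not triangular.

The variety $\NN_2(\sll_3)$ is given by $7$ equations in $16$ variables. So a component of it through $(A,A')$ has dimension at least $9$. Let $C$ be the open set of non-triangular pairs in this component. These pairs are linearly independent.

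By the assumption on the type, $\g$ has a standard parabolic subalgebra $\p$ whose Levi factor has derived algebra $\sll_3$. Its nilradical $\uu$ has dimension $N-3$. Let $P\subset G$ be the corresponding subgroup. Consider the tuples $(y_1,\ldots,y_k)$ in which $(y_1,y_2)\in C$ and the other $y_j$ lie in the span of $y_1,y_2$. Add to them arbitrary elements of $\uu^k$. The result is an irreducible $P$-stable set $S\subset\NN_k$ with
\[
\dim S\ge9+2(k-2)+k(N-3).
\]
Its members are not triangular, since their projections to the Levi factor are not.

For some member of $S$ the first entry is the sum of all simple root vectors. This element is regular, so it lies in finitely many conjugates of $\p$. Hence
\[
\dim G\cdot S=\dim S+N-3\ge(k+1)N-(k-2). \qedhere
\]
\end{proof}

Taking $k=2$ here shows that part 2) of Theorem \ref{main} needs the assumption $k\ge3$. Part 1) also allows one to prescribe the orbit of a general value.

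\begin{propo}\label{rich}
Let $O$ be a nilpotent orbit. The maps $x\in W\otimes\g$ whose general value lies in $O$ form a set of dimension at most $\frac12(D+1)\dim O$. Equality holds if $O$ is a Richardson orbit, and so for every nilpotent orbit of $\sll_n$.
\end{propo}

\begin{proof}
The inequality is part 1) of Theorem \ref{main}. Suppose that $O$ meets the nilradical $\uu$ of a parabolic subgroup $P$ in a dense subset. Then $\dim O=2\dim\uu$, and the map $G\times_P\uu\to\overline O$ is generically finite. Hence so is the map $G\times_P(W\otimes\uu)\to W\otimes\g$. Its image has dimension $(D+1)\dim\uu$, and a general member of the image has general value in $O$.
\end{proof}

\section{Second example: matrix polynomials and determinantal representations}\label{s.det}

In this section $N=n(n-1)/2$ with $n\ge2$. The characteristic polynomial of a matrix fixes its trace. So the results for $\sll_n$ apply to arbitrary $n\times n$ matrices.

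\begin{theo}\label{matrix}
Consider the $n\times n$ matrices $X(t)$ whose entries are polynomials of degree at most $d$ in $m\ge2$ variables, and which have a given characteristic polynomial $\det(\la-X(t))$. They form a variety of dimension at most
\[
\left(\binom{m+d}{d}+1\right)N .
\]
Equality holds if and only if the given polynomial has the form $\prod_i(\la-h_i(t))$, where the $h_i$ are polynomials of degree at most $d$. In that case the components of this dimension consist of matrices that are conjugate to upper triangular ones by constant matrices.
\end{theo}

\begin{proof}
Homogenize, so that $k=m+1\ge3$. Then apply Theorem \ref{main} and Corollary \ref{coro}.
\end{proof}

For $d=1$, a fibre is the set of representations of a hypersurface of degree $n$ in $\mathbb P^k$ in the form
\[
\det(\la-p_1X_1-\dots-p_kX_k)=0 .
\]
The hypersurface is counted with multiplicities and may be singular.

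\begin{propo}
If the hypersurface is not a union of hyperplanes, these representations form a variety of dimension at most $(k+1)N-(k-2)$. For all $n\ge2$ and $k\ge2$ the bound is attained by some hypersurface.
\end{propo}

\begin{proof}
The fibre contains no triangular tuple, so part 3) of Theorem \ref{main} gives the bound.

Now fix a general block diagonal tuple with one block of size $2$ and $n-2$ blocks of size $1$. Its $2\times2$ block has a quadratic characteristic polynomial that does not split into linear factors, and has a three-dimensional conjugacy class. Let this block run through its class, and add arbitrary entries above the blocks. We get a family of dimension $3+k(N-1)$ with constant characteristic polynomial. It is stable under the group of block triangular matrices, which has codimension $N-1$.

The matrix $X_1$ has distinct eigenvalues, so it preserves finitely many flags. Conjugation therefore increases the dimension by $N-1$. The total is $(k+1)N-(k-2)$.
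\end{proof}

A tuple $(X_1,\ldots,X_k)$ has \emph{property L} if the eigenvalues of $\sum_ip_iX_i$ can be written as $n$ linear forms in $p$; see \cite{mt}. Triangular tuples have this property. The pair $(A,A')$ of Proposition \ref{sharp} shows that the converse is false. For $k\ge3$ the converse does hold on every component of maximal dimension.

\begin{coro}
Let $k\ge3$. The $k$-tuples of $n\times n$ matrices with property L form a variety of dimension $kn+(k+1)N$. The triangular tuples form its only component of this dimension. The other tuples with property L form a set whose dimension is smaller by at least $k-2$.
\end{coro}

\begin{proof}
The characteristics that split into linear factors form a closed set of dimension $kn$, the image of the space of diagonal tuples under a finite map. The triangular tuples form a closed irreducible set. By Proposition \ref{tri} it meets each of the corresponding fibres in dimension $(k+1)N$. Apply part 3) of Theorem \ref{main} to each of these fibres.
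\end{proof}

\end{document}
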